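# Asymmetric Streaming without Function Inversion: Tight Bounds for Relative Lempel–Ziv and Optimal Space for Pattern Matching with Edits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In asymmetric streaming, a string of length $m$ is available read-only and a text of length $n$ can be read once. Charalampopoulos, El Ghazi, Ellert, Gawrychowski, and Starikovskaya recently approached pattern matching and relative Lempel–Ziv compression in this model through a data structure whose cost is tied to function inversion. We show that neither problem inherits that cost.

- Pattern matching with $k$ edits can be solved deterministically and online in $\tilde O(k)$ space and $\tilde O(k)$ amortized time per symbol. The space is optimal up to logarithmic factors, and the time is that of Landau and Vishkin. The best previous small-space bounds were $\tilde O(k^2)$ with Monte Carlo randomization and $\tilde O(k^4)$ with a read-only text.
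- If the relative Lempel–Ziv factorization has $z$ phrases, it can be approximated within any constant factor greater than one in $\tilde O(\tau)$ space and $\tilde O(n+m+zm/\tau)$ expected time, for every $\tau$. This matches the known $\tilde\Omega(zm/\tau)$ lower bound.

In contrast, we prove that deterministic circular pattern matching with $S$ bits of memory needs $\Omega(m/S^3)$ time per symbol.

## 1 Introduction

Saks and Seshadhri [SS13] introduced asymmetric streaming for comparing a long stream with a fixed string. The fixed string can be probed freely but not modified, and all other memory is charged to the algorithm.

Charalampopoulos et al. [CEEGS26] proposed a general method for this model. Their *suffix random access* structure keeps the longest suffix of the text that occurs in the fixed string. It uses $\tilde O(\tau)$ space and $\tilde O(1+m^3/\tau^6)$ time per symbol, and it is built on the function inversion algorithm of Fiat and Naor [FN00]. (Throughout, $\tilde O$ hides factors polylogarithmic in the input size.) They also showed that any such structure must invert functions, so it cannot be both small and fast.

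Their two applications, pattern matching and compression, pay this price. This leaves the following question.

*Is the price inherent in these problems, and if not, what is their true complexity?*

### 1.1 Pattern Matching

Given a pattern $P$ of length $m$, *$k$-edit matching* asks, after each text symbol, for the minimum edit distance between $P$ and a suffix of the text, whenever that minimum is at most $k$. Charalampopoulos et al. leave as a challenge how much efficiency must be given up to avoid Monte Carlo randomization. Table 1 lists the known bounds.

| Model | Space | Time per symbol | Source |
|---|---|---|---|
| streaming, Monte Carlo | $k^2$ | $k^2$ | [BK23] |
| read-only pattern and text | $k^4$ | $k^4$, amortized | [BKS23] |
| asymmetric, with an index of $P$ | $m$ | $k$ | [CJPS12] |
| asymmetric | $k^5$ | $k^{O(1)}$, amortized | [KPS21] |
| asymmetric | $k^4+\tau$ | $k^4+k^3m^3/\tau^6$, amortized | [CEEGS26] |
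| **asymmetric** | $k$ | $k$, amortized | **Theorem 1.1** |

*Table 1: Online $k$-edit matching, up to polylogarithmic factors. Below the first row, the text is processed deterministically.*

**Theorem 1.1.** For $1\le k\le m$, there is a deterministic asymmetric streaming algorithm for $k$-edit matching that uses $O(k\log^2 m)$ words and $\tilde O(k)$ amortized time per symbol. The pattern is preprocessed in $\tilde O(k)$ space, either deterministically in $\mathrm{poly}(m)$ time, or in $\tilde O(mk)$ time with high success probability.

The space is optimal up to logarithmic factors (Observation 7.1). The theorem also improves on the online read-only and the randomized streaming algorithms in Table 1. Its first ingredient is a general reduction (Corollary 4.3), which gives $\tilde O(k)$ bounds for $k$ mismatches and $O(\log m)$ bounds for exact matching.

### 1.2 Relative Lempel–Ziv Factorization

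An *$R$-factorization* of $T$ splits $T$ into *phrases*, each a single symbol or a substring of the reference $R$. The greedy one is the relative Lempel–Ziv factorization [KPZ10], and it has the minimum number $z$ of phrases.

For constant $\varepsilon$ and $\tau\ge m^{0.4}/\varepsilon$, Charalampopoulos et al. compute a $(1+\varepsilon)$-approximation in $\tilde O(\tau)$ space and time
$$\tilde O\big(z(m/\tau)^{5/3}+n(1+m^3/\tau^6)+m\big).$$
They prove a lower bound of $\tilde\Omega(zm/\tau)$ on the worst-case time, even for polylogarithmic approximation after unlimited preprocessing [CEEGS26, Section 8.2]. We attain their lower bound.

**Theorem 1.2.** For every $\tau\in[1..m]$, there is a Las Vegas asymmetric streaming algorithm that outputs an $R$-factorization with $O(z\log m)$ phrases. It needs no preprocessing, and it uses $O(\tau\log^2m)$ words and $\tilde O(n+m+zm/\tau)$ expected time.

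For $\varepsilon\in(0,1]$, a factorization with at most $(1+\varepsilon)z$ phrases can be output, with high probability, in $\tilde O(\tau+1/\varepsilon)$ space and $\tilde O(\varepsilon^{-1}(n+m+zm/\tau))$ expected time.

### 1.3 Discussion and Open Problems

Some of the problems covered by [CEEGS26] really are hard. *Circular pattern matching* asks whether the last $m$ symbols form a rotation of $P$.

**Theorem 1.3.** Every deterministic asymmetric streaming algorithm for circular matching of binary patterns that uses $S\ge\log_2m$ bits, including preprocessed data, needs $\Omega(m/S^3)$ amortized time per symbol.

What separates Theorems 1.1 and 1.3 is whether we know where in $P$ a match begins.

We do not close the gap between the upper and lower bounds for general suffix random access. Our matching algorithms have amortized guarantees, whereas the exact and Hamming-distance algorithms of [CEEGS26] have worst-case ones. We also do not know whether the exact relative Lempel–Ziv factorization can be computed within the bounds of Theorem 1.2.

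## 2 Technical Overview

**Anchored access.** The first $\ell$ symbols of an approximate occurrence consist of $O(k)$ pieces of the first $O(\ell)$ symbols of $P$. Each piece can be found by scanning that prefix. So on each scale $\ell$ we spend $O(k\ell)$ time per $\ell$ symbols, and we give up if more pieces are needed. Storing the text as pattern fragments goes back to Clifford et al. [CJPS12], who use an index of linear size.

**Matching with edits.** As in [PP09], we test candidates against a hierarchy of prefixes of $P$. We choose the prefixes by compressibility rather than by length. Two occurrences at distance $\Delta$ make a prefix compressible to $\Delta$ symbols and $O(k)$ phrases; related facts underlie [CKP19, KPS21]. On such a prefix, $\tilde O(k)$ words support longest common extension (LCE) queries in $\tilde O(\Delta/k)$ time. A Landau–Vishkin test then costs $\tilde O(k\Delta)$, and the previous level ensures that we run $O(1)$ tests per $\Delta$ symbols.

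**Compression.** We keep about $\tau$ unlocated text blocks of each length and look for them in random windows of $R$. A hit suggests a shift between the text and $R$, which we try on neighboring and future blocks. Many hits give misleading shifts, but each of these pays for itself by locating a block. A hit with the true shift of a phrase disposes of that whole phrase, including the part that has not yet arrived. Such hits occur, on average, once per $\tilde O(m/\tau)$ scanning time.

## 3 Preliminaries

We use the word RAM and an integer alphabet of size $m^{O(1)}$. Strings are indexed from $0$, and *time $i$* is the moment when $T[0..i)$ has been read. We write $\mathrm{ed}$ for edit distance. An alignment of cost at most $k$ splits either string into at most $k$ single symbols and at most $k+1$ exactly matched runs. Matched positions differ by at most $k$.

We use Karp–Rabin fingerprints $\varphi$ [KR87] modulo a prime $m^{O(1)}$, with a nonzero base. A fingerprinted window can be shifted or extended by one symbol in $O(1)$ time. Given two of $\varphi(X),\varphi(Y),\varphi(XY)$ and the lengths, the third can be computed in $O(\log m)$ time.

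**Fact 3.1** (see [CEEGS26, Section 3.1]). A base for which no two distinct equal-length substrings of $P$ collide can be found deterministically in $\mathrm{poly}(m)$ time and polylogarithmic space. A random base has this property with high probability.

Sections 4 and 5 use such a base.

**Fact 3.2** ([Cro92], [FGGK15, Lemma 6]). On read-only strings, linear time and $O(1)$ words suffice for exact pattern matching. They also suffice to find the smallest period of a string if it is at most half the length.

**Fact 3.3** ([LV89]). Let $|F|=|X|+O(k)$. One can compute all values $\min_a\mathrm{ed}(X,F[a..b))$ that are at most $k$, using $O(k)$ words and $O(k^2)$ time plus LCE queries between $X$ and $F$. There are at most $k+1$ queries on each of $O(k)$ diagonals. The stretches traversed by the queries on one diagonal are disjoint.

**Fact 3.4** ([FGGK15, full version, Theorem 11]). Given read-only access to $R$ and to $d$ patterns of total length $L$, one can find the longest prefix of each pattern that occurs in $R$, with an occurrence. This takes $\tilde O(m+L)$ time and $O(d)$ words, and is correct with high probability.

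A *$D$-piece* is a single symbol or a substring of $D$, and it is stored in $O(1)$ words. Substrings of pieces are pieces, so greedy factorization is optimal in the following sense. If a prefix of a string is a concatenation of $z$ pieces, then the first $z$ greedy pieces cover that prefix. A greedy factorization with *budget* $z$ *expires* at the first symbol that would open piece number $z+1$.

**Lemma 3.5.** Let $D$ be a prefix of $P$. The greedy factorization of a streamed string into $D$-pieces, with budget $z$, can be maintained in $O(z)$ words and $O(z|D|)$ total time. The same holds from right to left.

*Proof.* As in [Cro92], we only move forward in $D$. Keep the leftmost occurrence $u$ of the current piece $W$, and keep $\varphi(W)$. On a new symbol $s$, roll a window from $u$ to the right until it equals $W$ and is followed by $s$. The fingerprint test is exact, since it compares substrings of $P$. No occurrence of $Ws$ starts before $u$. If the search fails, close the piece and open a new one with $s$. Each piece costs $O(|D|)$ time. The other direction is symmetric. ∎

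## 4 Anchored Suffix Random Access

**Definition 4.1.** A string is *$z$-anchored* if it is a concatenation of at most $z$ $P$-pieces in which every non-single piece starting at offset $x$ occurs in $P$ at some position $u\le x+z$.

Prefixes of $z$-anchored strings are $z$-anchored.

**Theorem 4.2.** For $1\le z\le m$, we can maintain a suffix of the text, called the *supported suffix*, as a list of $O(z)$ $P$-pieces. It contains every $z$-anchored suffix and the last $2z$ symbols. The structure uses $O(z\log m)$ words and $O(z\log m)$ amortized time per symbol. It returns any supported symbol in $O(\log(z+1))$ time.

*Proof.* Buffer the last $2z$ symbols. A *scale* is a power of two $\ell$ with $z<\ell\le zm$. Put $D_\ell=P[0..\min(m,3\ell))$. At every positive multiple $c$ of $\ell$, start two greedy factorizations into $D_\ell$-pieces, each with budget $z$:

- The *left* one reads, from right to left, the suffix supported at time $c-1$ extended by the new symbol.
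- The *right* one reads $T[c..)$ as it arrives.

Both are replaced at time $c+\ell$. Until the right one expires, the two together represent a suffix of the text. The supported suffix is the longest of these suffixes and the buffer. We keep a copy of its list during each update and answer queries by binary search. By Lemma 3.5, each of the $O(\log m)$ scales costs $O(z\ell)$ time per $\ell$ symbols.

We prove by induction on $i$ that a $z$-anchored suffix $T[a..i)$ is supported. We may assume $i-a>2z$. Since also $i-a\le zm$, there is a scale with $\ell\le i-a<2\ell$. Let $c$ be the last multiple of $\ell$ not exceeding $i$, so that $c>a$.

Every piece of $T[a..i)$ is a $D_\ell$-piece, because its source ends by position $2\ell+z$. By induction, $T[a..c-1)$ was supported at time $c-1$. Hence the left factorization had access to $T[a..c)$, and it covers this fragment by greedy optimality. For the same reason, the right factorization covers $T[c..i)$. ∎

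**Corollary 4.3.** Consider a matching problem whose matches are $z$-anchored and have lengths in $[m/2,2m]$. Suppose an online read-only algorithm solves it on texts of length at most $3m$ in $s$ words and $O(gm)$ total time. Then it can be solved in asymmetric streaming in $O(s+z\log m)$ words and $O(z\log m+g\log(z+1))$ amortized time.

*Proof.* Let $b=\lceil m/2\rceil$. At each positive multiple $c$ of $b$, copy the supported suffix, trimmed to $2m$ symbols. Extend the copy by a greedy factorization into $P$-pieces with budget $z$, until it expires or until time $c+b$. Run a fresh instance of the algorithm on this fragment, and report the matches ending in $[c..c+b)$. Every such match starts before $c$, and its prefix up to $c$ is anchored. So the fragment contains the match. ∎

With the read-only algorithms of [BGM13] and [BKS23], this gives the bounds for exact and $k$-mismatch matching stated in Section 1.1.

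## 5 Application: Pattern Matching with Edits

If $m<11k$, the textbook dynamic program proves Theorem 1.1. Otherwise, put $h=m-3k\ge8k$ and call $H=P[0..h)$ the *head*.

### 5.1 A Hierarchy of Prefixes

A string is *$j$-compressible* if the part after its first $2^jk$ symbols splits into at most $4k+1$ phrases of the following kind. Each phrase is a single symbol or has an occurrence in the string that starts further left. This property is inherited by prefixes.

For $j\ge3$, let $P_j$ be the shortest prefix of $H$ that is not $j$-compressible, or $H$ itself if there is none. Put $\ell_j=|P_j|$, and let $J$ be the least $j\ge3$ with $P_j=H$. Then $2^Jk=O(m)$ and $\ell_j\ge8k$.

For each integer $w\ge0$, called a *window*, let
$$F_{w,j}=T[wk\,..\,wk+\ell_j+2k).$$
The window is *$j$-positive* if $F_{w,j}$ contains a fragment within edit distance $k$ of $P_j$.

**Observation 5.1.** If $w$ is $j$-positive, then $F_{w,j}$ is a concatenation of at most $5k+1$ $P_j$-pieces, and it is $(5k+1)$-anchored.

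Indeed, at most $3k$ symbols lie outside the occurrence, and the occurrence has at most $2k+1$ pieces. A matched run at offset $x$ has its source at a position at most $x+k$.

**Lemma 5.2.** For $3\le j<J$, at most six of any $2^{j-1}$ consecutive windows are $j$-positive.

*Proof.* Otherwise there are positive windows $w,w'$ with $6\le w'-w<2^{j-1}$. Let $T[a..b)$ and $T[a'..b')$ be their occurrences, and put $\delta=a'-a$. An occurrence starts at most $3k$ positions after its window does. Hence $\delta\ge3k$ and $\delta+k\le(w'-w+4)k\le2^jk$.

Suppose the first alignment matches a position $x\ge\delta+k$ of $P_j$ to the text position $t$. Then
$$a'\le a+x-k\le t<b\le a+\ell_j+k\le b'.$$
If the second alignment matches $t$ to a position $x'$ of $P_j$, then $x'\le t-a'+k\le x-\delta+2k<x$.

The first alignment splits $P_j[\delta+k..\ell_j)$ into at most $2k+1$ single symbols and matched runs. Each edit of the second alignment adds at most two further parts. Each of the at most $4k+1$ resulting parts is a single symbol or has an earlier occurrence. So $P_j$ is $j$-compressible, which contradicts $j<J$. ∎

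### 5.2 Testing a Window

The next construction adapts the fingerprint tables used for string attractors [KP18, NP19]. The last step of a query reads $P$ directly.

**Lemma 5.3.** For $3\le j\le J$, there is a structure of $O(k\log m)$ words that answers LCE queries within $P_j$ in $\tilde O(2^j)$ time.

*Proof.* By binary search, it suffices to compute $\varphi_x=\varphi(P_j[0..x))$ in this time. The string $P_j[0..\ell_j-1)$ is $j$-compressible. We *mark* the following $O(k)$ positions of $[0..\ell_j]$:

- its phrase boundaries;
- the multiples of $2^j$ up to $2^jk$;
- the positions $\ell_j-1$ and $\ell_j$.

Store $\varphi_\mu$ for each mark $\mu$. A fragment $[u..u')$ *touches* the marks in $[u..u']$.

The leftmost occurrence of any substring of length at least $2^j$ touches a mark. Otherwise it would lie strictly between consecutive marks, and therefore inside a phrase that has an earlier occurrence.

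Let $G$ be the least power of two that is at least $\max(\ell_j,2^j)$. For each mark $\mu$ and each power of two $g\in[2^j..G]$, cut $[\mu-2g..\mu+2g)$ into four segments of length $g$, clipped to $P_j$. Every nonempty segment $[s..s')$ has an occurrence $[u..u')$ that touches some mark $\mu'$. (A clipped segment touches $0$ or $\ell_j$ itself.) Store $u$, $\mu'$, $\varphi_s$, and $\varphi_u$.

A query maintains $|x-\mu|\le2g$, starting from $\mu=0$ and $g=G$. Choose a segment with $x\in[s..s']$ and put $x'=u+x-s$. Since $P_j[s..x)=P_j[u..x')$, the value $\varphi_x$ follows from $\varphi_s,\varphi_u,\varphi_{x'}$. Moreover $|x'-\mu'|\le g$, so we continue with $(x',\mu',g/2)$. Once $g<2^j$, we obtain the fingerprint from $\varphi_\mu$ by reading at most $2^j$ symbols. ∎

**Lemma 5.4.** Given $F_{w,j}$ as $O(k)$ $P_j$-pieces, we can compute all values $\min_a\mathrm{ed}(P_j,F_{w,j}[a..b))$ that are at most $k$, in $\tilde O(2^jk^2)$ time and $O(k)$ extra words.

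*Proof.* Apply Fact 3.3, and answer each LCE query piece by piece with Lemma 5.3. The stretches on one diagonal are disjoint, so they cross $O(k)$ piece boundaries in total. Thus $O(k^2)$ queries to Lemma 5.3 suffice. ∎

### 5.3 Proof of Theorem 1.1

Maintain Theorem 4.2 with $z=5k+1$. Window $w$ is handled at time $i_w=wk+m-k$, when $F_{w,J}$ has just been read. If position $wk$ is not supported, discard the window. Otherwise examine it on levels $j=3,\dots,J$, and discard it as soon as one level rejects.

**Examining a window on level $j$.** Let $c$ be the least multiple of $\ell_j$ with $c\ge wk$. If this level has not used $c$ before, factorize $T[wk..c)$ from right to left and start a left-to-right factorization at $c$. Both are greedy, use $P_j$-pieces, and have budget $z$. They replace the level's previous factorizations.

In either case, advance the second factorization to the end of $F_{w,j}$. All symbols read in this step are supported. Reject if the two factorizations do not cover $F_{w,j}$. Otherwise, use Lemma 5.4 to accept exactly when $w$ is $j$-positive.

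By Observation 5.1 and greedy optimality, a positive window is always covered. This remains true when the left factorization was computed for an earlier window with the same $c$. So level $j$ accepts precisely the $j$-positive windows that it examines.

**Adding the last $3k$ symbols.** If level $J$ accepts, it supplies the values
$$e_w(b)=\min_{a\ge wk}\mathrm{ed}(H,T[a..b))\qquad\text{for } b\in[i_w-3k..i_w].$$
Values above $k$ are replaced by infinity. Starting from these, run the textbook dynamic program for $P[h..m)$. Catch up on the last $3k$ text symbols, and continue online until time $i_w+3k$. This yields
$$\min_b\big(e_w(b)+\mathrm{ed}(P[h..m),T[b..i))\big)\qquad\text{for } i\in[i_w..i_w+3k).$$
Only $O(1)$ such programs are active at once. We report their minimum if it is at most $k$.

**Correctness.** Every reported value is the cost of an alignment of $P$ with a suffix. Conversely, let $T[a..i)$ be an optimal suffix at distance at most $k$, and put $w=\lfloor a/k\rfloor$. Then $i\in[i_w..i_w+3k)$.

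Restricting the alignment to $P_j$ shows that $w$ is $j$-positive for every $j$. By Observation 5.1, $F_{w,J}$ is anchored, so it is supported at time $i_w$. Hence all levels accept, and the optimal value is reported.

**Complexity.** The space is $O(k\log m)$ words per level. On level $j$, the factorizations cost $\tilde O(k\ell_j)$ per multiple of $\ell_j$. Level 3 and the final dynamic program cost $\tilde O(k^2)$ per window.

For $j>3$, Lemma 5.2 shows that level $j$ examines at most six of every $2^{j-2}$ consecutive windows. Each costs $\tilde O(2^jk^2)$, so this level also costs $\tilde O(k^2)$ per window. Rounding in these counts adds $\tilde O(mk)$ in total, and no window is handled before time $m-k$. The amortized time is therefore $\tilde O(k)$.

**Preprocessing.** Obtain a base from Fact 3.1, and find each $P_j$ by greedy parsing. There are $\tilde O(k)$ phrases and table entries, and each is found by $O(\log m)$ rolling scans of $P$. ∎

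## 6 Relative Lempel–Ziv Factorization

Put $K=\tau+1$. Here the fingerprint base is random, and every fingerprint match is verified symbol by symbol. Thus the base affects only the running time. With a sufficiently large prime, false matches add a negligible expected cost, and we ignore them.

The text is processed in *epochs*, each starting with empty memory. Within an epoch, positions are counted from its start. A *block* on *level* $g$ is a fragment $[qg..(q+1)g)$, where $g\le m$ is a power of two.

### 6.1 Storing an Epoch

A block of length one is stored as a symbol. A longer block has one of three descriptions:

- *located*: a position in $R$ where it occurs;
- *periodic*: a period at most $g/2$ and a reference to its left half;
- *open*: references to both halves.

Level $g$ keeps its open blocks in a *queue* $\mathcal Q_g$, in text order and also indexed by fingerprint. It keeps a list $\mathcal D_g$ of *shifts* as well. A block starting at $t$ *fits* the shift $d$ if it equals $R[t+d..t+d+g)$.

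We store the maximal completed blocks, the queued blocks, and everything reachable from them by references. Other blocks are freed by reference counting. Any symbol of a stored block can be read in $O(\log m)$ time.

When a symbol arrives, we handle the blocks it completes in order of increasing length. A new block $B$ on level $g\ge2$ is handled as follows.

1. If $B$ has a period at most $g/2$, make it periodic and stop.
2. While $\mathcal D_g$ is nonempty, test its first shift. If $B$ fits, make $B$ located and stop. Otherwise delete that shift.
3. Make $B$ open and append it to $\mathcal Q_g$. While $|\mathcal Q_g|=K$, perform a trial.

**Trials.** Choose $x\in[0..\lceil m/g\rceil)$ uniformly at random. With a rolling fingerprint, collect all *hits*. A hit is a queued block together with a position $u\in[xg..(x+1)g)$ at which that block occurs in $R$.

For each hit, let $t$ be the start of its block and let $d=u-t$. Append $d$ to $\mathcal D_g$. Locate the block and remove it from the queue, if it is still there. Then walk from position $t$ through the remaining queue in both directions. Locate and remove blocks as long as they fit $d$.

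**Ending an epoch.** After every $\lceil m/g\rceil$ trials on level $g$ within an epoch, *check* whether the epoch's text so far occurs in $R$. By Fact 3.2 this takes $\tilde O(m)$ time. If it does not occur, the epoch ends. An epoch also ends when its length reaches $Km$ or the text ends.

Let $n_e$ be the length of epoch $e$, and let $z_e$ be the minimum size of an $R$-factorization of its text. Every epoch but the last has length at least two and does not occur in $R$. It therefore contains a phrase boundary of the global greedy factorization strictly inside. So there are at most $z$ epochs, and
$$\sum_e z_e\le2z.\tag{1}$$

**Lemma 6.1.** An epoch is stored in $O(K\log^2m)$ words. Apart from the checks and $\tilde O(g)$ time per trial on level $g$, maintaining it takes $\tilde O(n_e)$ time.

*Proof.* There are $O(K\log m)$ queued or maximal blocks. Every other stored block is reached from one of these, or from one of their halves, by a chain of periodic blocks. Each chain has length $O(\log m)$.

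A queued block has no period at most $g/2$, so it has at most two hits in a trial. The list $\mathcal D_g$ is empty when a trial starts, since a trial with a hit ends the loop in Step 3. Hence $|\mathcal D_g|\le2K$.

Every block comparison takes $\tilde O(g)$ time. It either locates a block or is charged to a hit. A hit pays for its own verification, for the two comparisons that end its walks, and for the comparison that deletes its shift. Each hit block leaves the queue in that trial, so there are at most two hits per block overall. Period tests and fingerprints also take $\tilde O(g)$ time per block. ∎

### 6.2 Counting Trials

**Lemma 6.2.** Over all epochs, the expected number of trials on level $g$ is at most $8z\lceil m/g\rceil/K$.

*Proof.* At the start of an epoch, consider the greedy $R$-factorization of the remaining text. Exactly $z_e$ of its phrases meet the epoch. For each phrase $f$ that occurs in $R$, fix the shift $d(f)$ of one occurrence. Call a block *inner* if it lies within a single phrase.

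A trial *settles* $f$ if its range $[xg..(x+1)g)$ contains $t+d(f)$ for some queued block of $f$ starting at $t$. We claim that each phrase is settled at most once on level $g$.

The queued blocks of $f$ are consecutive in the queue, and all fit $d(f)$. So the walks of the settling hit remove all of them that remain. The shift $d(f)$ also enters $\mathcal D_g$, and it cannot be deleted before a block extends beyond the end of $f$. Until then, Step 2 prevents any new block from entering the queue. This proves the claim.

The starts of the blocks of $f$ differ by multiples of $g$, so their positions $t+d(f)$ lie in different ranges. Consequently, conditioned on the past, the expected number of phrases settled by a trial is
$$\frac{\text{number of inner blocks in }\mathcal Q_g}{\lceil m/g\rceil}.$$
Call a trial *useful* if at least $K/2$ queued blocks are inner. By (1), at most $2z$ phrases are ever settled. So the expected number of useful trials is at most $4z\lceil m/g\rceil/K$.

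If a trial is not useful, more than $K/2$ disjoint blocks have a phrase boundary strictly inside. Then $z_e>K/2$, and the epoch's text does not occur in $R$. The next check ends the epoch, so it has at most $\lceil m/g\rceil$ such trials on this level. By (1), there are at most $4z/K$ epochs of this kind. ∎

### 6.3 Proof of Theorem 1.2

Call a block *present* if it has length one or occurs in $R$. When an epoch ends, we output its maximal present blocks, using a top-down splitting as in [FGGK15]. Every phrase is a union of at most $2\log_2m+2$ present blocks. So the epoch outputs $O(z_e\log m)$ phrases, and the total is $O(z\log m)$.

To compute them, pass the partition of the epoch into maximal blocks through a pipeline with one stage per level, longest first. Stage $g\ge2$ buffers $K$ items. It tests the buffered blocks of length $g$ by one rolling scan of $R$, dropping each from the search once it is found. It then forwards all items in order, replacing each absent block by its two halves.

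Each stage sees a coarsening of the final partition, so it sees $O(z_e\log m)$ items. The pipeline therefore uses $O(K\log m)$ words and $\tilde O(n_e+m+z_em/K)$ time.

By Lemma 6.2, the trials cost $\tilde O(zm/K)$ expected time. It remains to pay $\tilde O(m)$ for each check and each epoch ending.

- A check, and an ending caused by it, is charged to the preceding $\lceil m/g\rceil$ trials on its level.
- An epoch of length $Km$ is charged to its at least $K$ phrases.
- The last epoch contributes the additive term $m$.

Together with Lemma 6.1 and (1), this gives $\tilde O(n+m+zm/\tau)$ expected time.

For the second statement we use the refinement of [FGGK15], as do [CEEGS26]. Suppose the output has at most $\alpha z$ phrases, where $\alpha=O(\log m)$. Cut it into groups of $\mu=\lceil\alpha/\varepsilon\rceil$ phrases. There are at most $\varepsilon z$ cuts, so factorizing each group greedily gives at most $(1+\varepsilon)z$ phrases.

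Buffer $\lceil\tau/\mu\rceil$ groups at a time. One call to Fact 3.4 finds the next greedy phrase of every buffered group, so $\mu$ calls finish the batch. There are at most $1+\alpha z/\tau$ batches. The refinement takes $O(\tau+\mu)$ words and $\tilde O(\mu(n+m+\alpha zm/\tau))$ time. ∎

## 7 Lower Bounds

The following standard counting argument applies even though the pattern is read-only.

**Observation 7.1.** Deterministic $k$-edit matching needs at least $\log_2\binom mk$ bits.

*Proof.* Let $P=0^m$ and $T=x0^m$, where $x\in\{0,1\}^m$ has $k$ ones. From time $m$ on, the answer is the number of ones among the last $m$ symbols. So the state after reading $x$ determines $x$. ∎

For circular matching we hide a random set of blocks, in the spirit of the inversion lower bounds of [Yao90, DTT10].

*Proof of Theorem 1.3.* Put $\ell=S+2\lceil\log_2m\rceil$ and $N=\lfloor m/\ell\rfloor$. Let $q=\lfloor N/(CS)\rfloor$ for a large constant $C$. If $q=0$, the bound is trivial. Let $Q_j=P[j\ell..(j+1)\ell)$ for $0\le j<N$. A memory state $\sigma$ is *cheap for $P$* if, for every $j$:

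1. reading $Q_j$ from $\sigma$ takes at most $q$ probes to $P$;
2. at most $m$ strings of length $\ell$ lead from $\sigma$ to the same state as $Q_j$ does.

Every reachable state satisfies condition 2. To see this, let $Y=P[(j+1)\ell..m)P[0..j\ell)$. The algorithm reports a match after $Q_jY$. It must then report one after $Q'Y$ for every $Q'$ that leads to the same state, and $P$ has at most $m$ rotations.

We show that a fixed state $\sigma$ is cheap for a uniformly random $P$ with probability less than $2^{-S}$.

Form $Z\subseteq[0..N)$ by including each index independently with probability $p=1/(4q)$. Reveal $Z$ and all of $P$ outside the blocks indexed by $Z$. Simulate the algorithm from $\sigma$ on every length-$\ell$ string, stopping at its first probe into an unrevealed block. Define:

- $B_j$, the set of strings whose simulation stops at block $j$;
- $B$, the set of strings whose simulation finishes in a state that at most $m$ finished simulations reach.

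These sets depend only on the revealed data. The sets $B_j$ are disjoint, and $|B|\le m2^S\le2^\ell/m$.

Call $j\in Z$ *caught* if $Q_j\in B_j\cup B$. Given the revealed data, these events are independent, and their probabilities sum to at most $1+N/m\le2$. So at least $r$ indices are caught with probability at most $2^r/r!$.

Now fix a pattern for which $\sigma$ is cheap. Let $X$ count the indices $j\in Z$ whose run on $Q_j$ probes no other block of $Z$. Each such $j$ is caught: its run either probes block $j$, or finishes and puts $Q_j$ in $B$ by condition 2.

Put $\nu=pN\ge CS/4$. Condition 1 gives $\mathbb E X\ge3\nu/4$, and $\mathbb EX^2\le\mathbb E|Z|^2\le2\nu^2$. By the Paley–Zygmund inequality, $X\ge3\nu/8$ with probability greater than $1/16$. With $r=\lceil3\nu/8\rceil$ and $C$ large enough,
$$\Pr_P[\sigma\text{ is cheap for }P]\le16\cdot\frac{2^r}{r!}<2^{-S}.$$

By a union bound, some pattern has no cheap state. For this pattern, every reachable state violates condition 1. Repeatedly appending a violating block produces arbitrarily long texts that cost at least $(q+1)/\ell=\Omega(m/S^3)$ probes per symbol. ∎
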